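\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}

\title{On the best constant in Bourgain's problem about lines in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain asked how small a set can be if it contains $N$ points on each of $N^2$ lines in three-space, at most $N$ of which lie in a plane. Guth and Katz proved that the answer has order $N^3$, and the smallest known examples have about $N^3/4$ points. We show that $1/4$ is the exact constant when the condition on planes is extended to all algebraic surfaces. Under the condition on planes alone we prove the lower bound $0.241N^3$, which leaves a gap of less than $4\%$. Both results hold over any field of characteristic zero or at least $N$. The main tool is a genus bound, obtained by reducing to a generic plane section.
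\end{abstract}

\section{Introduction}

A Kakeya set contains a line in every direction. In many arguments about such sets, the directions are used only to ensure that the lines do not gather in a plane. Bourgain proposed a finite problem in which this is the whole hypothesis (see \cite{CL}).

\begin{prob}[Bourgain]\label{prob}
Let $\LL$ be a set of $N^2$ lines in $\mathbb{R}^3$, at most $N$ of which lie in any plane. Suppose that a set $S$ contains at least $N$ points of each line. How small can $S$ be?
\end{prob}

After partial results of Solymosi and T\'oth \cite{ST}, Guth and Katz \cite{GK} proved that $|S|\ge cN^3$ for a very small absolute constant $c$; see also \cite{EKS}. Ellenberg and Hablicsek \cite{EH} extended this to fields of characteristic $p\ge N$. Koll\'ar \cite{Kol} approached these results through the arithmetic genus of the union of the lines. He obtained explicit constants, which are much smaller than $1/4$. In the other direction, Ball, Blokhuis and Domenzain \cite{BBD} found real examples with $|S|=(1/4+o(1))N^3$. The best constant has remained unknown.

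More is known when the directions are prescribed. Refining the method of Dvir \cite{Dvir}, Bukh and Chao \cite{BC} found the sharp density of Kakeya sets over finite fields, which is $1/4$ in dimension three. Their proof depends on the directions forming a grid. We show that this structure can be replaced by a non-concentration condition, and that Bourgain's condition is enough for almost the same constant.

\begin{thm}[Main Theorem]\label{main}
Let $F$ be a field of characteristic $0$ or $p\ge N$. Let $\LL$ be a set of $N^2$ lines in $F^3$, at most $N$ of which lie in any plane, and let $S$ contain at least $N$ points of each line.

(i) We have $|S|\ge \frac{217}{900}N^3>0.241N^3$.

(ii) If, for every $D$, no surface of degree $D$ over $\overline F$ contains more than $DN$ of the lines, then $|S|\ge \frac14(N^3+N^2)$.
\end{thm}

The hypothesis of (ii) is a discrete form of the polynomial Wolff axioms of \cite{GZ}. The known examples satisfy it, so (ii) determines the best constant under these axioms, over $\mathbb R$ and over prime fields. Part (i) places the best constant in Problem \ref{prob} between $0.241$ and $0.25$; we do not close this last gap. With $N=p$, part (i) says that any $p^2$ lines in $\mathbb F_p^3$, at most $p$ in a plane, cover more than $24.1\%$ of the space.

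The main idea is as follows. A point on $r$ lines contributes at least $2r-4$ to the genus of their union. The genus is controlled by the Hilbert function of a generic plane section, and a two-dimensional estimate shows that it is at most about $N^3$, unless some surface of degree $s<N$ contains more than $sN$ lines. This gives (ii). When such surfaces exist, our bound on the genus can be too large. But a typical line on such a surface has fewer than $s$ singular points of the surface on it. At its other points the lines of the surface are coplanar, and coplanar lines contribute more to the genus. These two effects nearly cancel, which gives (i).

\section{Upper bounds for $\mathbb{R}$ and $\mathbb{F}_p$}

In this section we recall the examples, in a form that shows that they satisfy the hypothesis of Theorem \ref{main}(ii). The real one is from \cite{BBD}, and the other is the usual Kakeya set of \cite{SS}.

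\begin{prop}\label{examples}
Let $F=\mathbb R$ and let $N$ be arbitrary, or let $F=\mathbb F_p$ with $N=p$ odd. There are $\LL$ and $S$ satisfying all the hypotheses of Theorem \ref{main}(ii) with $|S|\le N(N/2+1)^2$.
\end{prop}

\begin{proof}
We first find $N$ affine functions $f_j(x)$ with distinct slopes, and distinct $x_0,\dots,x_{N-1}$, such that each set $V_k=\{f_j(x_k)\}_j$ has at most $N/2+1$ elements. Over $\mathbb F_p$ take $f_j(x)=jx+j^2$ and $x_k=k$. Over $\mathbb R$ take
\[
f_j(x)=\cos\theta_j+x\sin\theta_j,\qquad \theta_j=1+\tfrac{2\pi j}{N},\qquad x_k=\tan\big(1+\tfrac{\pi k}N\big).
\]
The slopes are distinct because $\pi$ is irrational. The value $f_j(x_k)$ is $\cos(\pi(2j-k)/N)$ times a factor depending only on $k$, so it is unchanged by $j\mapsto k-j$.

Let $\LL$ consist of the lines $\{(x,f_i(x),f_j(x))\}$, and let $S=\bigcup_k\{x_k\}\times V_k\times V_k$. The lines meet the plane at infinity in the $N^2$ points of an $N\times N$ grid. A curve of degree $D$ contains at most $DN$ points of this grid, so a surface of degree $D$ contains at most $DN$ of the lines.
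\end{proof}

Some restriction on the characteristic is needed in Theorem \ref{main}(i), because of the Hermitian surface over $\mathbb F_{p^2}$; see \cite{EH}. With that restriction, we expect the examples above to be optimal under the hypothesis on planes alone.

\begin{conj}
The constant in Theorem \ref{main}(i) can be replaced by $1/4$.
\end{conj}

\section{Proof of the main theorem}

We work in $\mathbb P^3$, and we may assume that $F$ is algebraically closed, since a plane containing two lines defined over $F$ is itself defined over $F$. Throughout, the characteristic is $0$ or $p\ge N$. Lines and surfaces are defined over $F$, and no line of ours lies at infinity. Let $\alpha,\beta,\gamma$ be indeterminates. The \emph{generic plane} $H$ is the plane $z=\alpha x+\beta y+\gamma$ over the algebraic closure of $E=F(\alpha,\beta,\gamma)$. Distinct lines meet $H$ in distinct points. A line that is not contained in a surface meets $H$ outside that surface.

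\begin{defn}
For a finite set $\Gamma\subset\mathbb P^2$, let $h_\Gamma(j)$ be the number of independent conditions that $\Gamma$ imposes on forms of degree $j$, and put
\[
\Phi(\Gamma)=\sum_{j\ge0}\big(|\Gamma|-h_\Gamma(j)\big).
\]
For a finite set of lines $\MM$, we write $\Phi(\MM)$ for the value of $\Phi$ on the set of points where these lines meet $H$.
\end{defn}

Suppose that a surface of degree $s$ contains every line of $\MM_1$ and no line of $\MM_2$, and let $\Gamma_1,\Gamma_2$ be the sections by $H$. Multiplying forms by the equation of the surface shows that $h_{\Gamma_1\cup\Gamma_2}(j)\ge h_{\Gamma_1}(j)+h_{\Gamma_2}(j-s)$. Hence
\begin{equation}\label{subadd}
\Phi(\MM_1\cup\MM_2)\le\Phi(\MM_1)+\Phi(\MM_2)+s|\MM_2|.
\end{equation}

The first lemma is Castelnuovo's genus bound, combined with the local count that underlies both \cite{Kol} and the three-dimensional argument of \cite{BC}.

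\begin{lem}\label{count}
Mark finitely many points on each line of $\MM$. Let $P$ be the set of marked points, and let $r_q$ be the number of lines on which $q$ is marked. Let $P_0$ be the set of $q\in P$ for which these $r_q$ lines are coplanar. Then
\[
\sum_{q\in P}(r_q-1)\le\Phi(\MM)\qquad\text{and}\qquad 4|P|\ge2\sum_{q\in P}r_q-\Phi(\MM)+|P_0|.
\]
\end{lem}

\begin{proof}
Let $A$ be the homogeneous coordinate ring of the union of the lines, and let $\Gamma$ be the section by $H$. Multiplication by the equation of $H$ is injective on $A$, and its cokernel surjects onto the coordinate ring of $\Gamma$. So for large $D$,
\[
\dim A_D\ge\sum_{j\le D}h_\Gamma(j)=(D+1)|\MM|-\Phi(\MM).
\]
The space $A_D$ embeds in the space $V$ of tuples of binary forms of degree $D$, one for each line. As $\dim V=(D+1)|\MM|$, its codimension is at most $\Phi(\MM)$.

At a point $q\in P$, the values of an element of $A_D$ along the $r_q$ lines satisfy $r_q-1$ independent linear relations. Its first derivatives along these lines satisfy at least $r_q-3$ further relations, and at least $r_q-2$ if $q\in P_0$. For large $D$, Hermite interpolation on each line shows that the relations at the different points are independent on $V$. Counting the relations on values gives the first inequality. Counting all of them gives $\sum_q(2r_q-4)+|P_0|\le\Phi(\MM)$, which is the second.
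\end{proof}

Next comes the two-dimensional estimate. It is a version of Halphen's bound, in the spirit of \cite{GP1,EP}, with no irreducibility or uniform position assumption.

\begin{thm}\label{planar}
Let $\Gamma\subset\mathbb P^2$ have $L\le d^2$ points, where $d>0$ is real. Suppose that every curve of degree $t$ contains at most $dt$ points of $\Gamma$. Then
\[
\Phi(\Gamma)\le\frac L2\Big(d+\frac Ld\Big)-L .
\]
\end{thm}

\begin{proof}
Assume $L>0$. Let $c_j=h_\Gamma(j)-h_\Gamma(j-1)$, and let $s$ be the least degree of a curve containing $\Gamma$. We use two classical facts, the second due to Davis \cite{Dav}.

(a) We have $c_j=j+1$ for $j<s$, and $c_j$ is non-increasing for $j\ge s-1$.

(b) If $c_j=c_{j+1}=t>0$, then some curve of degree $t$ contains $\sum_i\min(c_i,t)$ points of $\Gamma$.

We recall the proof, which works in any characteristic. Let $I$ be the ideal of $\Gamma$, and let $J$ be its restriction to a general line, so that $J_j$ has codimension $c_j$. Multiplying a nonzero space of binary forms by all linear forms raises its dimension by at least one, which gives (a). The increase is exactly one only if the space consists of all the multiples of a single form. In (b) the case $t=s$ is trivial, so let $t<s$. Then $J_j$ consists of the multiples of a form of degree $t$, and therefore the forms in $I_j$ have a common factor $G$ of degree $t$. The set $\Gamma\setminus\{G=0\}$ has ideal $I:G$, and $(I:G)_{i-t}\cong I_i$ for $i\le j$. So the first difference of its Hilbert function in degree $i-t$ is $c_i-t$, for $t\le i\le j$. This vanishes at $i=j$. Hence the set has $\sum_i(c_i-t)_+$ points, which proves (b).

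Let $c(x)$ be the function with $c(0)=0$ and $c(j+1)=c_j$ that is linear between consecutive integers. Put $\tau=L/d\le d$ and $c^*(x)=\min(x,\tau,d+\tau-x)_+$. Then
\[
\int_0^\infty c=\int_0^\infty c^*=L,\qquad\int_0^\infty xc=\Phi(\Gamma)+L,\qquad\int_0^\infty xc^*=\frac L2(d+\tau).
\]
It therefore suffices to show that $T(x)=\int_x^\infty(c-c^*)$ is never positive.

Otherwise, let $x_0$ be the first point where $T$ attains its positive maximum. Then $c(x_0)=c^*(x_0)$, and on a short interval to the left of $x_0$ both functions are linear and $c<c^*$. Since $c(x)=x\ge c^*(x)$ on $[0,s]$, this interval lies to the right of $s$. There the slope of $c$ is a non-positive integer, and it exceeds the slope of $c^*$. So $c^*$ has slope $-1$ and $c$ is constant, with value $t=d+\tau-x_0\le\tau$. Also $t>0$, because $T(x_0)>0$. By (b), some curve of degree $t$ contains
\[
\int_0^\infty\min(c,t)=tx_0-\frac{t^2}2+\int_{x_0}^\infty c\;>\;tx_0-\frac{t^2}2+\int_{x_0}^\infty c^*=tx_0\ge td
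\]
points of $\Gamma$. This contradicts the hypothesis.
\end{proof}

To return to space we use a weak form of Laudal's lifting lemma \cite{Lau,GP2}. We give a proof because we need it in positive characteristic too.

\begin{lem}\label{lift}
Let $t<N$. If more than $t(t+1)$ lines meet $H$ on an irreducible curve $C$ of degree $t$, then these lines lie on a surface of degree at most $t$.
\end{lem}

\begin{proof}
By B\'ezout's theorem, $C$ is the only curve of degree at most $t$ through the points of intersection. These points are defined over $E$, so $C$ is given by an irreducible polynomial $g\in F[x,y,\alpha,\beta,\gamma]$ of degree $t$ in $x,y$. Substituting $\gamma=z-\alpha x-\beta y$ turns $g$ into an irreducible $G\in F[x,y,z,\alpha,\beta]$. For each of our lines $\ell$, the polynomial $G$ vanishes on $\ell\times\mathbb A^2$, and hence so do $\partial_\alpha G$ and $\partial_\beta G$. In the original variables these derivatives are $g_\alpha-xg_\gamma$ and $g_\beta-yg_\gamma$, which have degree at most $t+1$ in $x,y$. By B\'ezout's theorem and Gauss's lemma they are divisible by $g$. Thus $G$ divides $\partial_\alpha G$ and $\partial_\beta G$, so both are zero.

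In characteristic zero it follows that $G\in F[x,y,z]$. This polynomial vanishes on the lines, and it has degree $t$ because its restriction to $H$ does.

In characteristic $p$ it follows that $G\in E_0[x,y,z]$, where $E_0=F(\alpha^p,\beta^p,\gamma^p)$. Using the relation $z^p=\alpha^px^p+\beta^py^p+\gamma^p$, which holds on $H$, we find $G'\in E_0[x,y,z]$ of degree less than $p$ in $z$ with $G'|_H=g$. The powers $1,\alpha,\dots,\alpha^{p-1}$ are linearly independent over $E_0(\beta)$. So the top-degree part of $G'$ does not vanish at $z=\alpha x+\beta y$, and $\deg G'=t<p$. The parameter of the point $\ell\cap H$ on $\ell$ lies in $E$ and has nonzero derivative in $\gamma$, so it has degree $p$ over $E_0$. It is a root of $G'|_\ell$, and hence $G'|_\ell=0$. Applying a suitable $F$-linear map $E_0\to F$ to the coefficients of $G'$ gives the required surface.
\end{proof}

\begin{prop}\label{genus}
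Let $|\MM|\le N^2$ and $d\ge N$. If every irreducible surface of degree $D$ contains at most $dD$ lines of $\MM$, then
\[
\Phi(\MM)\le\frac{|\MM|}2\Big(d+\frac{|\MM|}d\Big)-|\MM| .
\]
\end{prop}

\begin{proof}
The hypothesis extends to reducible surfaces by addition. Suppose that an irreducible curve of degree $t$ in $H$ meets more than $dt$ of the lines. Then $t<N$, so $dt\ge t(t+1)$, and Lemma \ref{lift} contradicts the hypothesis. Hence Theorem \ref{planar} applies.
\end{proof}

The last two lemmas concern lines on a surface. A line is called \emph{singular} if the surface is singular at all of its points.

\begin{lem}\label{sing}
A reduced surface of degree $s$ has at most $s^2/2$ singular lines. Every set $\MM$ of them satisfies $\Phi(\MM)\le s|\MM|$.
\end{lem}

\begin{proof}
Let $f$ define the surface. A general linear combination $f'$ of its partial derivatives is coprime to $f$. So the curves $f=0$ and $f'=0$ in $H$ have no common component. Each singular line gives an intersection point of these curves of multiplicity at least two, and the first claim follows from B\'ezout's theorem. An irreducible curve of degree $t$ fails to be a component of one of the two curves, so it contains at most $st$ of these points. Theorem \ref{planar} with $d=s$ gives the second claim.
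\end{proof}

The next lemma is a quantitative substitute for the flat point argument of \cite{GK}. It uses the pencil of planes through a line, as in the classical study of lines on surfaces. Put
\[
w(\kappa,s)=\min\Big(\frac\kappa2,\ \frac{2\kappa^2}{2\kappa+s}\Big)=\frac\kappa2-\frac\kappa2\cdot\frac{(s-2\kappa)_+}{s+2\kappa}.
\]

\begin{lem}\label{smooth}
Let $Y$ be a reduced surface of degree $\sigma<N$, and let $Y_1$ be an irreducible component of degree $s\ge2$. Suppose that $m$ lines lie in $Y_1$, that none of them is a singular line of $Y$, and that each carries $\sigma+\kappa$ marked points, where $\kappa\ge1$. Then at least $m\,w(\kappa,s)$ distinct marked points are smooth points of $Y$.
\end{lem}

\begin{proof}
Let $q\in Y_1$ be a smooth point of $Y$, with tangent plane $\Pi_q$. Since $Y_1$ is not a plane, $Y_1\cap\Pi_q$ is a curve; let $M_q$ be its multiplicity at $q$. Every line $\ell\subset Y_1$ through $q$ is a component of this curve, with some multiplicity $e_{\ell,q}\ge1$, and $\sum_\ell e_{\ell,q}\le M_q$. So it suffices to prove, for each of our lines $\ell$, that
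\begin{equation}\label{share}
\sum_q\frac{e_{\ell,q}}{M_q}\ge w(\kappa,s),
\end{equation}
where $q$ runs over the marked points of $\ell$ at which $Y$ is smooth.

Choose coordinates with $\ell=\{y=z=0\}$. The equation of $Y_1$ has the form
\[
f=yg_1+zg_2+(\text{terms of order at least two in }y,z),
\]
where $g_1,g_2$ are binary forms of degree $s-1$ on $\ell$, not both zero. Let $\nu=s-1-\deg\gcd(g_1,g_2)$. The singular points of $Y$ on $\ell$ are common zeros of $g_1$ and $g_2$, or lie on other components. There are at most $(s-1-\nu)+(\sigma-s)$ of them, so at least $\kappa+\nu$ marked points of $\ell$ are smooth. At such a point $q$, parametrize $\Pi_q$ by $(y,z)=v\,(g_2(q),-g_1(q))$. Then
\begin{equation}\label{tangent}
f|_{\Pi_q}=v\,\big(g_2(q)g_1-g_1(q)g_2\big)+O(v^2).
\end{equation}

Suppose first that $\nu>0$. The map $(g_1:g_2)\colon\ell\to\mathbb P^1$ has degree $\nu<N$, so it is separable. Its ramification indices $\rho_q$ therefore satisfy $\sum_q(\rho_q-1)\le2\nu-2$. By \eqref{tangent}, $e_{\ell,q}=1$ and $M_q\le1+\rho_q$. Since $\frac1{1+\rho}\ge\frac12-\frac{\rho-1}6$ for all integers $\rho\ge1$, the left side of \eqref{share} is at least $\frac{\kappa+\nu}2-\frac\nu3\ge\frac\kappa2$.

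Now suppose that $\nu=0$. Then all the planes $\Pi_q$ are equal to one plane $\Pi$. By \eqref{tangent}, $f|_\Pi=v^e\psi$, where $e\ge2$ and $\psi|_\ell$ is a nonzero form of degree $s-e$. Thus $e_{\ell,q}=e$ and $M_q\le e+\operatorname{ord}_q(\psi|_\ell)$. The sum of $M_q$ over any $\kappa$ of the points is at most $e\kappa+s$. By the Cauchy--Schwarz inequality, the left side of \eqref{share} is at least
\[
\frac{e\kappa^2}{e\kappa+s}\ge\frac{2\kappa^2}{2\kappa+s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Mark exactly $N$ points of $S$ on each line. Under the hypothesis of (ii), Proposition \ref{genus} with $d=N$ gives $\Phi(\LL)\le N^3-N^2$. Lemma \ref{count} then gives $4|S|\ge2N^3-(N^3-N^2)$, which proves (ii).

We turn to (i). Define the \emph{density} of an irreducible surface to be the number of lines on it divided by its degree. If some density exceeds $N$, choose a surface of largest density and remove its lines. Repeat this with the remaining lines for as long as possible. The densities of the chosen surfaces are non-increasing. None of these surfaces is a plane, and their degrees add up to less than $N$. Let $\LL_0$ be the set of lines left at the end.

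Let $Y'$ be the union of the chosen surfaces of density at least $2N$. Let $Y_1,\dots,Y_m$ be the other chosen surfaces, in order, and let $Y$ be their union. Write $\LL'$ for the lines removed with $Y'$, and $\LL_i$ for those removed with $Y_i$. We normalize as follows:
\[
|\LL'|=uN^2,\quad \deg Y'=\eta N,\quad |\LL_i|=b_iN^2,\quad\deg Y_i=s_iN,\quad|\LL_0|=aN^2.
\]
Put
\[
t_i=\frac{b_i}{s_i},\qquad\lambda_i=t_i-1,\qquad b=\sum_ib_i,\qquad\sigma=\sum_is_i,\qquad\kappa=1-\eta-\sigma .
\]
Then $u+b+a=1$, $\eta\le u/2$, and $2>t_1\ge\dots\ge t_m>1$. Moreover $\kappa>0$, and
\begin{equation}\label{kappa}
\kappa=(u-\eta)+(b-\sigma)+a\ge\sum_i\lambda_is_i .
\end{equation}

\emph{The points on $Y'$.} Apply Lemma \ref{smooth} to each component of $Y'$. Since $\eta\le1/2$, the minimum defining $w$ is attained by its first term. So the lines of $\LL'$ that are not singular on $Y'$ supply distinct smooth points of $Y'$, at least $(1-\eta)N/2$ per line. By Lemma \ref{sing} and the first inequality of Lemma \ref{count}, the singular lines supply distinct singular points, at least $(1-\eta)N$ per line. Hence
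\begin{equation}\label{dense}
4|S\cap Y'|\ge2u(1-\eta)N^3 .
\end{equation}

\emph{The points off $Y'$.} Each line of $\MM=\LL\setminus\LL'$ meets $Y'$ in at most $\eta N$ points. On each such line, keep exactly $(1-\eta)N$ marked points outside $Y'$. Lemma \ref{count} gives
\begin{equation}\label{rest}
4|S\setminus Y'|\ge2(1-u)(1-\eta)N^3-\Phi(\MM)+|P_0| .
\end{equation}
Proposition \ref{genus} applies to $\LL_0$ with $d=N$. It also applies to $\LL_i$ with $d=t_iN$, because $Y_i$ had the largest density when it was chosen. No line of $\LL_0$, or of $\LL_j$ with $j>i$, lies in $Y_i$. Repeated use of \eqref{subadd} therefore gives
\begin{equation}\label{phi}
\frac{\Phi(\MM)}{N^3}\le B:=\sum_i\frac{b_i(t_i+s_i)}2+\sum_{i<j}s_ib_j+\sigma a+\frac{a(1+a)}2 .
\end{equation}

Let $n_iN^2$ be the number of lines of $\LL_i$ that are singular on $Y$. Such a line is singular on $Y_i$, or lies in some $Y_j$ with $j>i$. By Lemma \ref{sing} and B\'ezout's theorem,
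\begin{equation}\label{ni}
n_i\le\frac{s_i^2}2+s_i\sum_{j>i}s_j .
\end{equation}
Put $w_i=w(\kappa,s_i)$. By Lemma \ref{smooth}, at least $(b_i-n_i)w_iN^3$ marked points on $Y_i$ are smooth points of $Y$. At most $s_iaN^3$ of them lie on lines of $\LL_0$. At each of the others, all the lines of $\MM$ through the point lie in the tangent plane of $Y$, so the point belongs to $P_0$. These sets of points are disjoint for different $i$. Since $0<\lambda_i<1$, we conclude that
\begin{equation}\label{P0}
\frac{|P_0|}{N^3}\ge\sum_i\big((b_i-n_i)w_i-s_ia\big)_+\ge\sum_i\lambda_i\Big(\frac{b_i\kappa}2-s_ia\Big)-R,
\end{equation}
where
\[
R=\frac\kappa2\sum_i\lambda_in_i+\sum_i\lambda_ib_i\Big(\frac\kappa2-w_i\Big).
\]

\emph{The cancellation.} Let $B'=B-\sum_i\lambda_i(b_i\kappa/2-s_ia)$. Substituting $\kappa=1-\eta-\sigma$ and $b_i=t_is_i$ gives
\[
B'=\frac b2+\sum_i\frac{b_i^2}2+\sum_{i<j}s_is_j\Big(t_j+\frac{\lambda_it_i+\lambda_jt_j}2\Big)+ab+\frac{a(1+a)}2+\frac\eta2\sum_i\lambda_ib_i .
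\]
For $i<j$ we have $0\le t_i-t_j\le1$, and so
\[
t_it_j-\Big(t_j+\frac{\lambda_it_i+\lambda_jt_j}2\Big)=\frac{(t_i-t_j)-(t_i-t_j)^2}2\ge0 .
\]
Thus the term indexed by $i<j$ is at most $b_ib_j$. Using $a+b=1-u$ and $\eta\le u/2$, we obtain
\[
B'\le\frac{(a+b)(1+a+b)}2+\frac{\eta b}2\le\frac{(1-u)(2-u)}2+\frac{u(1-u)}4\le1-u .
\]
Adding \eqref{dense} and \eqref{rest}, and using \eqref{phi} and \eqref{P0}, we find
\begin{equation}\label{final}
\frac{4|S|}{N^3}\ge2-2\eta-B'-R\ge1-R .
\end{equation}

\emph{The remainder.} Divide $[0,\sigma]$ into consecutive intervals of lengths $s_1,\dots,s_m$, and let $\lambda(x)=\lambda_i$ on the $i$th interval. Then $0\le\lambda\le1$, and $\int\lambda\le\kappa$ by \eqref{kappa}. Also $\sigma\le1-\kappa$. By \eqref{ni},
\[
\sum_i\lambda_in_i\le\int_0^\sigma\lambda(x)(\sigma-x)\,dx\le\int_0^\kappa(1-\kappa-x)_+\,dx .
\]
So the first term of $R$ is at most $\kappa^2(2-3\kappa)/4$ if $\kappa\le1/2$, and at most $\kappa(1-\kappa)^2/4$ if $\kappa\ge1/2$.

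For the second term, $s_i\le1-\kappa$ gives $\frac\kappa2-w_i\le\frac\kappa2(1-3\kappa)_+$. Since $b_i\le2s_i$, \eqref{kappa} shows that this term is at most $\kappa^2(1-3\kappa)_+$. Altogether,
\[
R\le\begin{cases}
\frac14\kappa^2(6-15\kappa)\le\frac8{225}, & \kappa\le\frac13,\\[2pt]
\frac14\kappa^2(2-3\kappa)\le\frac8{243}, & \frac13\le\kappa\le\frac12,\\[2pt]
\frac14\kappa(1-\kappa)^2\le\frac1{32}, & \kappa\ge\frac12.
\end{cases}
\]
Hence $R\le8/225$, and \eqref{final} gives $|S|\ge\frac{217}{900}N^3$.
\end{proof}

\begin{rem}
Inequality \eqref{final} shows what a counterexample to the constant $1/4$ would have to look like. The process above would have to select surfaces of density strictly between $N$ and $2N$. In addition, either some lines of $\LL$ would be singular on their union $Y$, or some component would have $s_i>2\kappa$. In the second case the loss comes only from lines along which the tangent plane is constant. We do not know how to remove these two error terms.
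\end{rem}

\end{document}
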